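# FAILURE OF UNIQUENESS FOR THE EQUILIBRIUM DYNAMICS OF A SMOOTH ANHARMONIC CHAIN

Claude

*Autonomous unpublished manuscript*

An infinite chain of planar oscillators with nearest-neighbour harmonic coupling is studied in its Gibbs state. Pathwise uniqueness holds whenever the on-site force has an integrable pointwise Lipschitz constant. This exponent is sharp. We construct a bounded smooth perturbation of the harmonic potential for which that constant has all moments of order less than one, and almost every initial datum has uncountably many solutions of logarithmic growth. The Liouville operator of this chain is not essentially skew-adjoint.

**1. Introduction.** This paper concerns Newton's equations for infinitely many coupled oscillators, with initial data drawn from a Gibbs measure. Lanford [7] showed, for particle systems, that invariance of the measure supplies the a priori bounds needed to pass to infinite volume. In this way Lanford, Lebowitz and Lieb [8] constructed solutions for anharmonic lattices, for almost every datum and under weak assumptions on the forces. Their uniqueness theorem asks for more, namely a growth condition on the derivatives of the forces. Later treatments, such as [3, 12], also restrict the growth of the potentials. Essential self-adjointness of the Liouville operator was obtained for some infinite systems in [11].

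Even the harmonic chain has nonzero solutions that start from rest, but these grow very fast at spatial infinity and play no role in equilibrium. The works above leave open whether the extra conditions are needed for solutions that stay in equilibrium. In other words, does a smooth, translation invariant Hamiltonian of finite range determine its own equilibrium dynamics?

We show that it need not. For the potential constructed below there is a stationary solution, driven by no noise, in which the position of each oscillator has no atoms even when the whole past of the infinite chain, up to any earlier time, is given. The force has finite moments of all orders, the potential can be taken real analytic, and the temperature is arbitrary. We also prove that uniqueness holds when a pointwise Lipschitz constant of the force lies in $L^1$ of the Gibbs measure. In the example it lies in $L^r$ for every $r<1$.

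For rough vector fields in finite dimension, nonuniqueness of measure-preserving flows goes back to Aizenman [1]. Here every finite subsystem has a smooth flow. The idea that uncertainty can cross infinitely many scales in finite time is due to Lorenz [9]. The closest rigorous model we know is the discrete-time hierarchy of toral maps of Mailybaev and Raibekas [10]. We also use the method of arbitrary functions [6] and Lindeberg's replacement argument.

Our potential is built for the purpose; polynomial potentials fall under the uniqueness theorem. The random solution is a limit of finite chains with vanishing thermostats, and we do not decide whether the flows of isolated finite chains converge.

Section 2 describes the chain, the potential and the approximations. Section 3 collects the bounds that follow from invariance. Uniqueness is proved in Section 4 and its failure in Section 5. The Appendix contains two elementary estimates.

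## 2. The anharmonic chain.

A state is a sequence $z=(q_x,p_x)_{x\in\mathbb Z}$ with $q_x,p_x\in\mathbb R^2$. Superscripts denote the two components. The equations of motion are

$$
\dot q_x=p_x,\qquad \dot p_x=F_x:=-\nabla U(q_x)+q_{x+1}-2q_x+q_{x-1}.\tag{2.1}
$$

Fix $\beta>0$, and suppose that $U(q)-|q|^2/2$ is smooth and bounded. The kernel

$$
T(q,q')=\exp\Big\{-\frac\beta2\big(U(q)+U(q')+|q-q'|^2\big)\Big\}
$$

is positive, positive definite and Hilbert–Schmidt, so its largest eigenvalue is simple. Under the *Gibbs state* $\mu$ the positions form the stationary Markov chain associated with $T$. The momenta are independent of the positions and of each other, with law $N(0,\beta^{-1}I)$.

An *equilibrium solution* is a process $(X(t))_{t\ge0}$ whose paths solve (2.1) and such that $X(t)$ has law $\mu$ for every $t$. The *Liouville operator* is

$$
\mathcal LG=\sum_x\big(p_x\cdot\nabla_{q_x}G+F_x\cdot\nabla_{p_x}G\big),
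$$

defined on $C_b^1$ functions of finitely many sites. If $F_0\in L^2(\mu)$, integration by parts shows that it is skew-symmetric in $L^2(\mu)$.

We measure the regularity of the force by a Borel function $M\ge0$ such that

$$
|\nabla U(q)-\nabla U(q')|\le\big(M(q)+M(q')\big)|q-q'|\qquad\forall\,q,q'\in\mathbb R^2.\tag{2.2}
$$

This is the pointwise form of Sobolev regularity introduced in [5]. One may always take $M(q)=\sup_{|q'|\le|q|}|\nabla^2U(q')|$.

Next we define the potential. For $j\ge3$ put

$$
\varepsilon_j=e^{-j^{16}},\quad \delta_j=e^{-j^4},\quad \lambda_j=\frac{\delta_{j-1}}{100},\quad h_j=\varepsilon_{j-1}e^{(j-1)^{13}},\quad a_j=\log\log j,
$$

with the same formulas for $\varepsilon_2$ and $\delta_2$. Let

$$
\mathcal C_j=\lambda_j\mathbb Z\cap[a_j+\lambda_j,\,a_{j+1}-\lambda_j],\qquad S_j=\{q:\operatorname{dist}(q^1,\mathcal C_j)\le\varepsilon_j\}.
$$

The set $S_j$ consists of at most $1/\lambda_j$ vertical strips, the *strips of level $j$*. All strips are disjoint. Fix an even smooth function $\chi\ge0$, supported in $[-1,1]$ and of integral one, and set

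$$
W_j(q)=h_j\sum_{a\in\mathcal C_j}\chi\Big(\frac{q^1-a}{\varepsilon_j}\Big)\cos\frac{q^2}{\varepsilon_j}.
$$

Then

$$
|\nabla^mW_j|\le C_mh_j\varepsilon_j^{-m}\,1_{S_j},\qquad h_j/\varepsilon_j\le e^{17j^{15}}.\tag{2.3}
$$

Let $V$ be any smooth function that is bounded together with its derivatives up to order three, for instance $V=0$. Our potential is

$$
U(q)=\frac{|q|^2}2+V(q)+\sum_{j\ge3}W_j(q).\tag{2.4}
$$

Since $a_j\to\infty$, the sum is locally finite. Hence $U-|q|^2/2$ is smooth and bounded. Except in Section 4, $U$ is given by (2.4).

REMARK 2.1. An oscillator that crosses a strip of level $j+1$ receives a kick of order $h_{j+1}$, which depends on the phase $q^2/\varepsilon_{j+1}$. The kick is strongly attenuated as it travels along the chain. Still, it moves the nearby oscillators by much more than $\varepsilon_j$. So random phases at level $j+1$ produce random phases at level $j$, within a time of order $\delta_j$.

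For a large integer $K$, let $U^K$ be (2.4) with the sum restricted to $j\le K$. Consider the periodic chain with sites $-L<x\le L$, where $L=(K+2)^{15}$, and with the corresponding forces $F^K_x$:

$$
dq_x=p_x\,dt,\qquad dp_x=F_x^K\,dt+dN_x,\qquad dN_x=-\frac\beta2h_{K+1}^2p_x\,dt+h_{K+1}\,dB_x.\tag{2.5}
$$

The $B_x$ are independent planar Brownian motions, and $N_x(0)=0$. The coefficients are globally Lipschitz, so (2.5) defines a Markov process. It preserves the Gibbs measure $\mu^K$ of the periodic chain. We write $\mathbb P_z,\mathbb E_z$ for the process started at $z$, and $\mathbb P,\mathbb E$ for the stationary process.

Constants $c,C$ may depend on $\beta,V,\chi$, but never on $K$, on the level or on the site. The same holds for the threshold implicit in the words "for large $j$".

## 3. Bounds given by the invariant measure.

The roughness of $U^K$ at small scales does not affect the basic equilibrium estimates.

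PROPOSITION 3.1. *The following bounds hold uniformly in $K$.*

(i) *Under $\mu^K$, the joint density of the coordinates $q^1_x$ at $n$ distinct sites is at most $C^n$.*

(ii) *If $S$ consists of $n$ consecutive sites of the same parity, then*

$$
\mathbb E\exp\Big(\frac\beta2\sum_{x\in S}|q_x|^2\Big)\le C^n.
$$

(iii) *$\mathbb E|\nabla W_j(q_x)|\le Ch_j/\lambda_j$, and $\mathbb E|F^K_x|^r\le C_r$ for every $r<\infty$.*

(iv) *$\mathbb P\big(\sup_{0\le t\le1}|(q_x,p_x)(t)|>R\big)\le Ce^{-\beta R^2/16}$.*

PROOF. Given the other sites, the density of $q_x$ lies between two constant multiples of the Gaussian density with mean $(q_{x-1}+q_{x+1})/3$ and covariance $(3\beta)^{-1}I$. Thus $q_x^1$ has a bounded conditional density given any set of other sites, and (i) follows.

The same comparison gives

$$
\mathbb E\big[e^{\beta|q_x|^2/2}\,\big|\,q_y,\ y\ne x\big]\le Ce^{\beta(|q_{x-1}|^2+|q_{x+1}|^2)/6}.
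$$

Let $m_n$ be the logarithm of the expectation in (ii), which is finite. Sites of one parity are independent given the others, so Jensen's inequality yields $m_n\le Cn+\frac23m_{\min(n+1,L)}$. Downward induction from $n=L$ gives $m_n\le3Cn+6C$.

By (i), $\mathbb P(q_x\in S_j)\le C\varepsilon_j/\lambda_j$. Now (iii) follows from (ii), (2.3) and the convergence of $\sum_je^{17rj^{15}}\varepsilon_j/\lambda_j$.

For (iv), apply Itô's formula to $\psi=\exp\{\beta(|q_x|^2+|p_x|^2)/16\}$. By stationarity, (ii) and (iii), the drift is bounded in $L^1$ and the diffusion coefficient in $L^2$. Hence $\mathbb E\sup_{t\le1}\psi\le C$. □

Call a site $y$ a *$j$-source of sign $\pm$* if $q_y^1$ lies in the middle third of $[a_{j+1},a_{j+2}]$ and $|p_y-(1,\pm1)|\le1/100$.

PROPOSITION 3.2. *For large $j\le K$ and any $x$, with $\mu^K$-probability at least $1-e^{-j^5}$ there are $j$-sources of both signs within distance $j^8$ of $x$.*

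PROOF. Take $n=\lfloor j^8/2\rfloor$ consecutive even sites within that distance. By Proposition 3.1(ii), outside an event of probability $e^{-n}$ the sum of $|q_y|^2$ over their neighbours is at most $Cn$. In that case at least $n/2$ of the even sites have both neighbouring positions bounded by a constant. Given the odd sites, each of these is independently a source of a prescribed sign with probability at least

$$
c\,(j\log j)^{-1}e^{-C(\log\log j)^2}\ge j^{-2}.
$$

So the probability of failure is at most $e^{-n}+2e^{-n/(2j^2)}$. □

PROPOSITION 3.3. *A subsequence of the stationary processes (2.5) converges in law, in $C([0,\infty);\mathbb R^4)^{\mathbb Z}$, to an equilibrium solution $X$ that is stationary in time and space. Almost surely,*

$$
\sup_{x\in\mathbb Z}\ \sup_{t\le t_0}\frac{|q_x(t)|+|p_x(t)|}{\sqrt{\log(2+|x|)}}<\infty\qquad\forall\,t_0>0.\tag{3.1}
$$

*Moreover, $F_0\in L^r(\mu)$ for all $r<\infty$, and (2.2) holds with a function $M$ such that $\int M(q_0)^r\,d\mu<\infty$ for all $0<r<1$.*

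PROOF. Extend the chains periodically. By Proposition 3.1, the fourth moment of an increment of $(q_x,p_x)$ over a time $t\le1$ is at most $Ct^2$. This gives tightness. On any compact set $U^K=U$ for large $K$, and $N_x\to0$, so every limit solves (2.1).

The transfer operators of $U^K$ converge to $T$ in Hilbert–Schmidt norm. Since the top eigenvalue of $T$ is simple and $L\to\infty$, the local marginals of $\mu^K$ converge to those of $\mu$. The bounds of Proposition 3.1 pass to the limit, and the Borel–Cantelli lemma gives (3.1).

By (2.3) we may take $M=C+C\sum_jh_j\varepsilon_j^{-2}1_{S_j}$. Its moment of order $r<1$ is at most

$$
C+C\sum_je^{17j^{15}}\varepsilon_j^{1-r}/\lambda_j<\infty.\qquad\square
$$

## 4. Pathwise uniqueness.

As in [7, 8] for infinite systems and [2] for a stochastic fluid equation, bounds at fixed times give integrability along the paths. We apply this to the linear inequality for the difference of two solutions that follows from (2.2); compare [4].

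THEOREM 4.1. *Let $U\in C^1(\mathbb R^2)$ be any potential satisfying (2.2). Let $X,\tilde X$ be random solutions of (2.1) on one probability space, with $X(0)=\tilde X(0)$. Suppose that both satisfy*

$$
\sup_{x,t}\mathbb E\big[|q_x(t)|+|p_x(t)|+M(q_x(t))\big]<\infty.
$$

*Then $X=\tilde X$ almost surely. In particular, equilibrium solutions are pathwise unique if $M(q_0)\in L^1(\mu)$.*

PROOF. Put

$$
D_n=\sum_{|x|\le n}\big(|q_x-\tilde q_x|+|p_x-\tilde p_x|\big),\qquad m_N=3+\sum_{|x|\le N}\big(M(q_x)+M(\tilde q_x)\big).
$$

For $n<N$ we have $D_n(t)\le\int_0^t(m_ND_n+2D_{n+1})\,ds$. By Gronwall's lemma, the functions $E_n(t)=D_n(t)\exp(-\int_0^tm_N)$ satisfy $E_n(t)\le2\int_0^tE_{n+1}$. Therefore

$$
\sup_{t\le t_0}D_0(t)\le\exp\Big(\int_0^{t_0}m_N\,dt\Big)\frac{2^Nt_0^{N-1}}{(N-1)!}\int_0^{t_0}D_N\,dt.
$$

Both integrals have expectation $O(N)$. So with probability tending to one they are at most $N\sqrt{\log N}$, and the right-hand side tends to zero in probability. The same argument applies at every site. □

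## 5. Failure of uniqueness.

We return to the potential (2.4) and the process (2.5), which we also denote by $X$. Let

$$
\Lambda_j=\{x:|x|\le j^{15}\},\qquad\rho_j=e^{-j^{15}}.
$$

Throughout, $j$ is large, $j\le K$ and $x\in\Lambda_{j-1}$.

A random angle $\varphi$ is called *$(\rho,d)$-uniform* if

$$
\Big|\mathbb Ef(\varphi)-\frac1{2\pi}\int_0^{2\pi}f\Big|\le\rho\operatorname{Lip}(f)+d
$$

for all Lipschitz functions $f:\mathbb R/2\pi\mathbb Z\to[0,1]$. We keep the two errors separate because only the first is magnified when the angle is amplified.

Let $\tau_{j,x}$ be the first time at which $q_x\in S_j$. The *entrance phase* $\varphi_{j,x}$ is $q_x^2(\tau_{j,x})/\varepsilon_j$ modulo $2\pi$ if $\tau_{j,x}\le3\delta_j$, and is zero otherwise. For a state $z$ with $p_y^1\neq0$ we write

$$
t_{y,a}=(a-q_y^1)/p_y^1
$$

for the time at which free motion would carry site $y$ to the line $q^1=a$. Let $A_{j,x}$ be the set of states with $t_{x,a}\in[\delta_j/2,5\delta_j/2]$ for some $a\in\mathcal C_j$.

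Call a level $i$ *$j$-coarse* if $\varepsilon_i\ge e^{-j^3}$; this forces $i<j$. A state is *$(j,x)$-regular* if the following four conditions hold.

(R1) For $y\in\Lambda_j$ we have $|q_y|,|p_y|\le j^3$ and $|p_y^1|\ge e^{-j^2}$.

(R2) If $y\in\Lambda_j$, the level $i\le j$ is not $j$-coarse, and $(y,i)\ne(x,j)$, then $\operatorname{dist}(q_y^1,\mathcal C_i)>\varepsilon_i+3j^3\delta_j$.

(R3) Those times $t_{y,a}$, with $y\in\Lambda_j$ and $a\in\mathcal C_{j+1}$, that lie in $[-3\delta_j,3\delta_j]$ are at distance at least $10\delta_{j+1}$ from each other and from zero.

(R4) There are $j$-sources of both signs within distance $j^8$ of $x$.

Let $\Omega_j$ be the event that, for all $|y|\le j^{15}+1$ and $t\le3\delta_j$,

$$
|q_y(t)|,|p_y(t)|\le j^3,\qquad|N_y(t)|\le h_{K+1}e^{2K^5},
$$

$$
\int_0^t|\nabla W_i(q_y(s))|\,ds\le h_ie^{2i^5}\qquad(j<i\le K).
$$

Proposition 3.1 and Markov's inequality give

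$$
\mathbb P(\Omega_j^c)\le e^{-j^5}.\tag{5.1}
$$

Finally, define by downward recursion

$$
g_{j,x}(z)=1\{z\text{ is not }(j,x)\text{-regular}\}+j^{18}\,\mathbb P_z(\Omega_j^c)+e^{-j^5},
$$

$$
d_{j,x}(z)=g_{j,x}(z)+\sum_{y\in\Lambda_j}\frac1{\delta_{j+1}}\int_0^{3\delta_j}\mathbb E_z\big[(1_{A_{j+1,y}}d_{j+1,y})(X(\sigma))\big]\,d\sigma,\tag{5.2}
$$

where the sum is omitted for $j=K$.

PROPOSITION 5.1. *Under $\mathbb P_z$, the following angles are $(\rho_j,d_{j,x}(z))$-uniform:*

(a) *$\varphi_{j,x}$, if $z\in A_{j,x}$;*

(b) *$q_x^2(\delta_j)/\varepsilon_j$, if $\operatorname{dist}(q_x^1,\mathcal C_j)>\varepsilon_j+3j^3\delta_j$.*

PROOF. We use downward induction on $j$. We may assume that $z$ is regular, since otherwise $d_{j,x}(z)\ge1$. Write $\Phi$ for the angle in question, and

$$
\delta=\delta_j,\quad\delta'=\delta_{j+1},\quad\varepsilon=\varepsilon_j,\quad\varepsilon'=\varepsilon_{j+1},\quad h=h_{j+1}=\varepsilon e^{j^{13}},\quad\tau=\tau_{j,x}.
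$$

The symbol $O^*(b)$ denotes a quantity bounded by $b\,e^{Cj^{13}}$. For large $j$,

$$
\varepsilon^2\le\varepsilon',\qquad\delta^{j^{14}}\le\varepsilon^2,\qquad\delta^{4/3}=o(\delta'),\qquad O^*(\varepsilon'/\varepsilon)\le\rho_j/2.
$$

In Steps 1–3 we work on $\Omega_j$ and at times $t\le\min(\tau,3\delta)$.

*Step 1. Linearization.* Let $V_j$ be the sum of $V$ and the $W_i$ of $j$-coarse level. Its derivatives of orders one to three are bounded by $Ce^{3j^3}\le\delta^{-1/4}$. Define a reference path by

$$
\ddot{\bar q}_y=-3\bar q_y-\nabla V_j(\bar q_y)+\bar q_{y-1}+\bar q_{y+1},\qquad y\in\Lambda_j,
$$

with initial data taken from $z$ and with $\bar q=0$ outside $\Lambda_j$. Put $\bar p=\dot{\bar q}$. This path is determined by $z$, and $|\bar q_y|\le2j^3$ on $[0,3\delta]$.

By (R2), the levels $i\le j$ that are not $j$-coarse exert no force on the true path in $\Lambda_j$. The impulse received by a site from level $j+1$ is $O^*(\varepsilon)$, and that from all higher levels is $O^*(\varepsilon')$. The impulse $N_y$ is $O^*(\varepsilon')$ if $j<K$, and $O^*(\varepsilon)$ if $j=K$.

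It follows that, along both paths, each velocity changes by at most $\delta^{1/2}$. By (R1), the first coordinates move monotonically with speed at least $e^{-j^2}/2$. Also, the entrance time of site $y$ into a strip of level $j$ or $j+1$ centred at $a$ differs from $t_{y,a}$ by at most $\delta^{4/3}$.

The difference $u=q-\bar q$ solves a linear system of the form treated in Proposition A.1, where $H_y-3I$ is the average of $\nabla^2V_j$ over the segment from $\bar q_y$ to $q_y$. The forcing consists of the impulses just listed and of forces at most $j^3$ at the two ends of $\Lambda_j$. Sites within distance $j^{14}+1$ of $x$ are at distance at least $j^{14}$ from those ends. Hence (A.2), with an integration by parts for $dN_y$, bounds $u_y$ at these sites. Integrating the equation once then gives

$$
|u_y|+|\dot u_y|=O^*(\varepsilon)\qquad\text{for }|y-x|\le j^{14}.\tag{5.3}
$$

Now let $\Gamma$ be the Green function of Proposition A.1 for $H_y=3I+\nabla^2V_j(\bar q_y)$. It is determined by $z$. The Taylor remainder in the equation for $u_y$ is $O^*(\varepsilon^2)$ at the sites in (5.3). At the remaining sites, the remainder, the boundary forces and the integral of $|\nabla W_{j+1}|$ are $O^*(1)$, while $|\Gamma_{xy}|\le\varepsilon^2$. For $j<K$ we obtain

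$$
u_x(t)=-\sum_{|y-x|\le j^{14}}\int_0^t\Gamma_{xy}(t,s)\nabla W_{j+1}(q_y(s))\,ds+O^*(\varepsilon').\tag{5.4}
$$

For $j=K$ the friction is $O^*(\varepsilon^2)$, and

$$
u_x(t)=h\sum_{y\in\Lambda_j}\int_0^t\Gamma_{xy}(t,s)\,dB_y(s)+O^*(\varepsilon').\tag{5.5}
$$

*Step 2. The angle as a linear functional.* In case (a), both paths of site $x$ enter the same strip of level $j$ before time $3\delta$. Let $t_*$ be the entrance time of the reference path, and put

$$
v=\big(-\bar p_x^2(t_*)/\bar p_x^1(t_*),\,1\big),\qquad\tau_*=\tau.
$$

Since $q_x^1(\tau)=\bar q_x^1(t_*)$, (5.3) gives $\tau-t_*=O^*(\varepsilon)$. Since $v\cdot\bar p_x(t_*)=0$,

$$
q_x^2(\tau)-\bar q_x^2(t_*)=v\cdot\big(q_x(\tau)-\bar q_x(t_*)\big)=v\cdot u_x(\tau)+O^*(\varepsilon^2).
$$

In case (b) we have $\tau>3\delta$, and we put $t_*=\tau_*=\delta$ and $v=(0,1)$. In both cases

$$
\Phi=\Phi_0+v\cdot u_x(\tau_*)/\varepsilon+O^*(\varepsilon),\qquad\tau_*=t_*+O^*(\varepsilon).\tag{5.6}
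$$

Here $\Phi_0$, $t_*$ and $v$ are determined by $z$, with $t_*\in[\delta/3,8\delta/3]$ and $1\le|v|\le e^{2j^2}$.

This settles the case $j=K$. The stochastic term in (5.5) solves the linear system with impulses $hB_y=O^*(\varepsilon)$, so its time derivative is $O^*(\varepsilon)$ and we may replace $\tau_*$ by $t_*$. Thus, on $\Omega_j$, the angle $\Phi$ is within $\rho_j$ of a Gaussian variable. By (A.1) with $y=x$, its standard deviation is at least $ch\delta^{3/2}/\varepsilon\ge e^{j^{13}/2}$. Proposition A.2 gives the claim.

*Step 3. The kicks.* From now on $j<K$. Let $\mathcal N$ be the set of pairs $\nu=(y,a)$, with $|y-x|\le j^{14}$ and $a\in\mathcal C_{j+1}$, such that $\bar q_y$ enters the strip centred at $a$ at a time $s_\nu\le t_*$. This set is determined by $z$ and has at most $Cj^{17}$ elements. By (R3), no site starts inside such a strip, and the times $s_\nu$ are at distance at least $9\delta'$ from each other and from zero.

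Choose any deterministic times $\sigma_\nu\in[s_\nu-2\delta',s_\nu-\delta']$. Let $\varphi_\nu$ be the entrance phase $\varphi_{j+1,y}$ of the path restarted at time $\sigma_\nu$. On $\Omega_j$ we have $\sigma_\nu<\tau_*$, and Step 1 shows that

$$
X(\sigma_\nu)\in A_{j+1,y}.\tag{5.7}
$$

By (5.3), the true path enters the same strips as the reference path, at times $s_\nu+O^*(\varepsilon)$ and with phases $\varphi_\nu$. The only exceptions are passages within $O^*(\varepsilon)$ of $t_*$, which may be missing, additional or incomplete at time $\tau_*$. Since $|\Gamma_{xy}(t,s)|\le2(t-s)$, such passages contribute $O^*(\varepsilon^2)$ to (5.4), whatever their phases.

Consider a straight line with velocity $p$ that enters a strip of level $j+1$ with phase $\varphi$. Put $\kappa=p^2/p^1$ and $\theta=p^2/|p^1|$. With $r=(q^1-a)/\varepsilon'$, we have $q^2/\varepsilon'=\varphi+\theta+\kappa r$ along the line. Integrating by parts in the first component gives

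$$
-\int\nabla W_{j+1}\,dt=k(p)\sin(\varphi+\theta),\qquad k(p)=\frac h{|p^1|}\Big(\int\chi(r)\cos(\kappa r)\,dr\Big)(-\kappa,1).\tag{5.8}
$$

A true passage lasts $O^*(\varepsilon')$, and during it the velocity is $\bar p_y(s_\nu)+O^*(\varepsilon)$. So the path stays within $O^*(\varepsilon\varepsilon')$ of such a line. By (2.3), formula (5.8) with $p=\bar p_y(s_\nu)$ gives its impulse up to $O^*(\varepsilon^2)$.

We insert this in (5.4) and (5.6), and use the derivative bounds in (A.2) to freeze the arguments of $\Gamma$. On $\Omega_j$ this gives

$$
\Big|\Phi-\Phi_0-\sum_{\nu\in\mathcal N}c_\nu\sin(\varphi_\nu+\theta_\nu)\Big|\le\frac{\rho_j}2,\qquad c_\nu=\frac{v\cdot\Gamma_{xy}(t_*,s_\nu)\,k(\bar p_y(s_\nu))}{\varepsilon}.\tag{5.9}
$$

The numbers $c_\nu,\theta_\nu$ are determined by $z$. We claim that

$$
\sum_\nu|c_\nu|\le e^{2j^{13}},\qquad\max_\nu|c_\nu|\ge e^{j^{13}/2}.\tag{5.10}
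$$

The first bound follows from $h/\varepsilon=e^{j^{13}}$ and (R1).

For the second, take the two sources in (R4). The strips have spacing $\delta/100$, so each source enters one before time $\delta/50$. Its value of $\kappa$ is within $0.03$ of $\pm1$, so the integral of $\chi(r)\cos(\kappa r)$ exceeds $1/2$. For at least one of the two sources, $|v\cdot(-\kappa,1)|\ge|v|/2$. If this source is at distance $n\le j^8$ from $x$, then (A.1) gives

$$
|c_\nu|\ge c\,e^{j^{13}}\frac{(\delta/4)^{2n+1}}{(2n+1)!}\ge e^{j^{13}-3j^{12}}.
$$

This proves (5.10).

*Step 4. Replacement of the phases.* Fix a test function $f$. By (5.9), replacing $\Phi$ by the finite sum changes $\mathbb E_zf(\Phi)$ by at most $\rho_j\operatorname{Lip}(f)/2+\mathbb P_z(\Omega_j^c)$.

The phase $\varphi_\nu$ is determined by the path on $[\sigma_\nu,\sigma_\nu+3\delta']$, and these intervals are disjoint. Replace the phases by independent uniform angles one at a time, beginning with the latest. When $\varphi_\nu$ is replaced, the later phases have been integrated out and the earlier ones are known at time $\sigma_\nu$. What remains is a function of $\varphi_\nu$ with values in $[0,1]$ and Lipschitz constant at most $|c_\nu|\operatorname{Lip}(f)$. By the Markov property, (5.7) and part (a) at level $j+1$, the cost is at most

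$$
\rho_{j+1}|c_\nu|\operatorname{Lip}(f)+\mathbb E_z\big[(1_{A_{j+1,y}}d_{j+1,y})(X(\sigma_\nu))\big]+\mathbb P_z(\Omega_j^c).
$$

After all the replacements, condition on every phase except one with $|c_\nu|\ge e^{j^{13}/2}$. By Proposition A.2, the law of the resulting angle is within $e^{-j^5}$ of the uniform law in total variation.

Now add the errors. We have $\rho_j/2+e^{2j^{13}}\rho_{j+1}\le\rho_j$ and $\#\mathcal N+1\le j^{18}$. Finally, average each $\sigma_\nu$ over its interval of length $\delta'$. These intervals are disjoint subsets of $[0,3\delta]$, so the resulting terms are bounded by the sum in (5.2). □

It remains to show that $d_{j,x}$ is small on average. The weights in (5.2) are large, but they are offset by the small probabilities of the sets $A_{j+1,y}$. To see this we move all the conditions to a single time, where the law is known.

PROPOSITION 5.2. *For large $j\le K$ and $x\in\Lambda_{j-1}$,*

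$$
\int d_{j,x}\,d\mu^K\le e^{-j^2/2}.
$$

PROOF. Iterating (5.2), we write the integral as a sum over $i=j,\dots,K$. The term of index $i$ is a weighted sum and integral of the quantities

$$
\mathbb E\Big[g_{i,x_i}(X(s_i))\prod_{l=j+1}^i1_{A_{l,x_l}}(X(s_l))\Big].\tag{5.11}
$$

Here $x_j=x$, $s_j=0$, $x_l\in\Lambda_{l-1}$ and $0\le s_l-s_{l-1}\le3\delta_{l-1}$. The total weight is

$$
\prod_{l=j+1}^i\frac{3\delta_{l-1}\,\#\Lambda_{l-1}}{\delta_l}\le e^{Ci\log i}\,\frac{\delta_j}{\delta_i}.\tag{5.12}
$$

By (5.1) and stationarity, the last two terms of $g_{i,x_i}$ contribute at most $2i^{18}e^{-i^5}$ to (5.11). By Propositions 3.1 and 3.2, at a further cost $2e^{-i^5}$ we may assume two things: (R4) holds at time $s_i$, and $|q_y|,|p_y|\le i^3$ on $[0,1]$ for all $y\in\Lambda_i$.

Let $J=\{l:\max(j,\log i)<l\le i\}$. Since $s_i-s_l\le4\delta_l$, the product in (5.11) forces

$$
q^1_{x_l}(s_i)\in I_l:=\{r:\operatorname{dist}(r,\mathcal C_l)\le7i^3\delta_l\},\qquad l\in J.\tag{5.13}
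$$

For $l\in J$ we have $7i^3\delta_l\le\lambda_l/2$. Hence $I_l\subset(a_l,a_{l+1})$, and the sites $x_l$, $l\in J$, must be distinct. Also $|I_l|\le Ci^3\delta_l/\delta_{l-1}$. By Proposition 3.1(i), the probability of (5.13) is at most

$$
\prod_{l\in J}Ci^3\frac{\delta_l}{\delta_{l-1}}\le e^{Ci\log i}\,\frac{\delta_i}{\delta_j}.\tag{5.14}
$$

The levels omitted from $J$ cost at most a factor $e^{(\log i)^4}$, which has been absorbed.

We now check that each remaining way for $X(s_i)$ to be irregular improves (5.14) by a factor $Ce^{-i^2}$. There are only polynomially many choices of the sites and levels involved.

For (R1), this follows from the independence of the momenta from the positions.

Suppose that (R2) fails for a site $y$ and a level $l\le i$. Then $q_y^1$ lies in a subset of $(a_l,a_{l+1})$ of measure at most $C(\varepsilon_l+i^3\delta_i)/\lambda_l$. Since $l$ is not $i$-coarse,

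$$
\varepsilon_l/\lambda_l\le\varepsilon_l/\delta_l\le\varepsilon_l^{1/2}\le e^{-i^3/2}.
$$

If $y$ is not one of the sites in (5.13), we gain the measure of this set, which is at most $e^{-i^3/3}$. If $y=x_m$ with $m\in J$, then $l=m$. Moreover $m<i$, because (R2) exempts the pair $(x_i,i)$. Replacing $I_m$ by the smaller set gains the factor $C(\varepsilon_m+i^3\delta_i)/\delta_m\le e^{-i^3/3}$.

Suppose that (R3) fails. Two times that belong to the same site differ by at least $\lambda_{i+1}/i^3>10\delta_{i+1}$. So some $t_{y,a}$ is too close either to zero or to a time $t_{y',a'}$ with $y'\ne y$. The first coordinates of these sites are within $3i^3\delta_i$ of $\mathcal C_{i+1}$, so neither site occurs in (5.13). Fix the momenta and $q^1_{y'}$, which ranges over a bounded interval. There are at most $Ci^3$ admissible times $t_{y',a'}$. Hence $q_y^1$ lies in a set of measure at most $Ci^6\delta_{i+1}/\lambda_{i+1}\le e^{-i^3}$.

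Multiplying by (5.12) and summing over $i$, we obtain

$$
\int d_{j,x}\,d\mu^K\le\sum_{i\ge j}e^{Ci\log i}\big(e^{-i^2}+e^{i^4-i^5}\big)\le e^{-j^2/2}.\qquad\square
$$

We now let $K\to\infty$. Fix a site $x$, times $0\le s<t$ and a number $r\in(0,1)$. Take $j$ so large that $x\in\Lambda_{j-1}$ and $\delta_j<t-s$. Let $f:\mathbb R/2\pi\mathbb Z\to[0,1]$ equal one on $[-r,r]$, vanish outside $[-2r,2r]$, and have Lipschitz constant $1/r$. Let $Y$ be a bounded continuous function of the paths of finitely many sites on $[0,s]$.

Apply Proposition 5.1(b) to the state at time $t-\delta_j$. By Proposition 3.1(i), its hypothesis fails with probability at most $C(\varepsilon_j+j^3\delta_j)/\lambda_j\le e^{-j^2/2}$. With Proposition 5.2, this gives for all large $K$

$$
\mathbb Ef\Big(\frac{q_x^2(t)-Y}{\varepsilon_j}\Big)\le r+\frac{\rho_j}r+2e^{-j^2/2}.\tag{5.15}
$$

The integrand is a bounded continuous function of the path, so (5.15) holds for the solution $X$ of Proposition 3.3. By approximation in probability, it then holds for every real random variable $Y$ that is measurable with respect to $(X(s'))_{s'\le s}$. Letting $j\to\infty$ and then $r\to0$, we find

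$$
\mathbb P\big(q_x^2(t)=Y\big)=0.
$$

If the conditional law of $q_x^2(t)$ had atoms with positive probability, we could take for $Y$ its leftmost atom of maximal mass. So it has none, and we have reached the main result.

THEOREM 5.1. *Let $U$ be the smooth potential (2.4), and let $\beta>0$. The force has finite moments of all orders under $\mu$, and (2.2) holds with $M(q_0)\in L^r(\mu)$ for every $0<r<1$. There is an equilibrium solution $X$ of (2.1), stationary in time and space, with the following property: for all $x\in\mathbb Z$ and $0\le s<t$, the conditional law of $q_x(t)$ given $(X(s'))_{s'\le s}$ almost surely has no atoms.*

COROLLARY 5.1. *For this chain:*

(i) *For $\mu$-almost every initial datum, (2.1) has uncountably many solutions satisfying (3.1).*

(ii) *Equilibrium solutions are not pathwise unique. Thus the condition $M(q_0)\in L^1(\mu)$ in Theorem 4.1 cannot be replaced by finiteness of all moments of order less than one.*

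(iii) *The Liouville operator is not essentially skew-adjoint in $L^2(\mu)$.*

PROOF. The conditional law of $X$ given $X(0)$ has no atoms and is carried by solutions satisfying (3.1). This proves (i). Two conditionally independent samples of it prove (ii).

Suppose that the closure of $\mathcal L$ generates a unitary group $P_t$. For $g\in L^2(\mu)$ and $G$ in the domain of $\mathcal L$,

$$
\frac d{ds}\mathbb E\big[g(X(0))G(X(s))\big]=\mathbb E\big[g(X(0))\,\mathcal LG(X(s))\big].
$$

Since $X(s)$ has law $\mu$, this identity extends to the domain of the closure. Hence $\mathbb E[g(X(0))(P_{t-s}G)(X(s))]$ does not depend on $s$, which means that

$$
\mathbb E\big[G(X(t))\,\big|\,X(0)\big]=(P_tG)(X(0)).
$$

As $P_t$ is an isometry, $G(X(t))$ has zero conditional variance given $X(0)$. For $G=\arctan q_0^2$ this contradicts Theorem 5.1. □

REMARK 5.1. The function $V$ in (2.4) is arbitrary, so the conclusions survive every smooth perturbation that is bounded in $C^3$. By Whitney's approximation theorem [13], every smooth function on $\mathbb R^2$ can be approximated by real analytic functions, uniformly together with its derivatives up to order three. Hence $U$ may be taken real analytic. Taking instead $V=-\sum_{3\le j<n}W_j$ with $n$ large, we obtain examples that are uniformly as close as we wish to the harmonic potential and equal to it on any prescribed ball.

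## APPENDIX

We prove here the two estimates quoted in Section 5. The first describes how an impulse travels along the chain in a short time.

On a finite interval of sites, with zero boundary values, consider the system

$$
\ddot u=A(t)u,\qquad(A(t)u)_y=u_{y-1}+u_{y+1}-H_y(t)u_y,
$$

where the $H_y$ are continuous $2\times2$ matrices. Its Green function $\Gamma(t,s)$ solves this equation in $t$, with $\Gamma(s,s)=0$ and $\partial_t\Gamma(s,s)=I$.

PROPOSITION A.1. *Let $\delta$ be small enough and suppose that $|H_y|+2\le2\delta^{-1/4}$ for all $y$. For $0\le t-s\le3\delta$ and $n=|x-y|$,*

$$
\Big|\Gamma_{xy}(t,s)-\frac{(t-s)^{2n+1}}{(2n+1)!}I\Big|\le\delta\,\frac{(t-s)^{2n+1}}{(2n+1)!}.\tag{A.1}
$$

*Moreover,*

$$
|\Gamma_{xy}(t,s)|\le\min\{\delta^n,\,2(t-s)\},\qquad|\partial_t\Gamma_{xy}|,\ |\partial_s\Gamma_{xy}|\le2.\tag{A.2}
$$

PROOF. The term of order $k$ in the Neumann series for $\Gamma$ is

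$$
\int_{s<t_1<\dots<t_k<t}(t-t_k)(t_k-t_{k-1})\cdots(t_1-s)\,A(t_k)\cdots A(t_1)\,dt_1\cdots dt_k.
$$

The scalar weight has integral $(t-s)^{2k+1}/(2k+1)!$. The $(x,y)$ entry of the matrix product is a sum over walks from $y$ to $x$. It vanishes for $k<n$ and equals $I$ for $k=n$.

For $k=n+l$, every walk makes at least $n$ steps in the direction from $y$ to $x$. So the entry has norm at most $\binom{n+l}l(2\delta^{-1/4})^l$. Since

$$
\binom{n+l}l\frac{(2n+1)!}{(2n+2l+1)!}\le\frac1{l!},
$$

the relative error in (A.1) is at most $\exp(18\delta^{7/4})-1\le\delta$.

The first bound in (A.2) follows from (A.1). The other two follow by integrating $\partial_t^2\Gamma=A(t)\Gamma$ and $\partial_s^2\Gamma=\Gamma A(s)$. □

The second estimate says that a widely spread variable is nearly uniform modulo $2\pi$.

PROPOSITION A.2. *Let $b\ge2$. Let $Z$ be either $b\sin\theta$, with $\theta$ a uniform angle, or a Gaussian variable with standard deviation $b$. For every real $a$, the law of $a+Z$ modulo $2\pi$ is within $Cb^{-1/2}$ of the uniform law in total variation.*

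PROOF. If an integrable function $g$ on $\mathbb R$ has total variation $v$, then its periodization $\sum_kg(\cdot+2\pi k)$ differs from its mean value by at most $v$ almost everywhere. The Gaussian density has variation at most $C/b$, which settles that case.

The density of $b\sin\theta$ is $\pi^{-1}(b^2-r^2)^{-1/2}$ for $|r|<b$. Restricting it to $|r|\le b-1$ removes a mass at most $Cb^{-1/2}$ and leaves a function of variation at most $Cb^{-1/2}$. □
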